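\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\hole}{\Box}
\newcommand{\piece}{\preceq}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\Stwol}{\Sigma_2(<,\lex)}
\newcommand{\Dtwol}{\Delta_2(<,\lex)}
\newcommand{\Dtwo}{\Delta_2(<)}

\title{Tree languages with one quantifier alternation:\\ a proof by exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boja\'nczyk and Segoufin proved that a single identity of forest algebras
describes the regular forest languages that have both an $\exists^*\forall^*$
and a $\forall^*\exists^*$ definition over the descendant and lexicographic
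orders. We give a short, self-contained proof. A core of a forest is a set of
nodes outside which deletions do not affect membership in the language. Under
the identity, any large core can be made smaller by adding a few nodes and
removing many others. Minimum cores therefore have bounded size, and the
defining formulas follow. The same proof covers the descendant order alone.
\end{abstract}

\section{Introduction}

A decidable characterization of a logic is an algorithm that tells whether a
given regular language can be defined in that logic. This paper is about
$\Delta_2$, the class of languages that have a first-order definition with
quantifier prefix $\exists^*\forall^*$ and another with prefix
$\forall^*\exists^*$.

On words, Pin and Weil~\cite{PW} showed that a language is in $\Delta_2$
exactly when its syntactic monoid is in the variety DA. Th\'erien and
Wilke~\cite{TW} showed that two-variable logic defines the same languages. The
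survey~\cite{TT} describes these results and their background.

On trees, the Boolean combinations of existential sentences were characterized
in~\cite{BSS}. The class $\Delta_2$ was characterized by Boja\'nczyk and
Segoufin~\cite{BS}. With the descendant and lexicographic orders, their
condition is that $v^\omega w v^\omega=v^\omega$ holds in the syntactic forest
algebra whenever $w$ can be obtained from $v$ by deleting nodes.

Their proof, the only one we know of, builds an expression for each element of
the algebra. It uses an induction on the size of the algebra and on a
reachability order. Contexts are handled by a strengthening of the word
theorem to stratified monoids and infinite alphabets. The elements reachable
from all others require a further induction, on context types, in which
languages are replaced by overapproximations. Removing the lexicographic order
then takes an analysis of the commutative closures of the expressions.

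We give a proof that needs none of these steps. Call a set of nodes a
\emph{core} of a forest if deleting nodes outside the set never changes
membership in the language. It suffices to bound the size of a minimum core.
If a core is very large, then it meets every factor in a long product of
contexts whose pieces all realize the same set of types. We add a bounded
number of nodes to the core at the two ends of this product. The identity then
makes the whole middle of the product irrelevant, so its nodes can leave the
core. More nodes leave than enter, and the core was not minimum.

This exchange is the contribution of the paper, and its ingredients are known.
Cores were introduced by Sankaran, Adsul, Madan, Kamath and
Chakraborty~\cite{SAMKC}. Sankaran, Adsul and Chakraborty~\cite{SAC} showed
that bounded cores correspond to $\exists^*\forall^*$ sentences on words and
trees, and Lemma~\ref{lem:cores} is their argument in our signature.
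Lemmas~\ref{lem:split} and~\ref{lem:pump} are standard pumping arguments.
Lemmas~\ref{lem:uniform} and~\ref{lem:absorb} adapt to contexts two familiar
devices from the study of DA, namely descent on the alphabet of a word and
absorption between idempotents. All of these are proved below. We use neither
the theorem for words, nor Green's relations, nor factorization forests, whose
extension to trees is delicate~\cite{ACS}.

\section{Forests and languages}

This section fixes the notation, which follows~\cite{BS}, and proves a pumping
lemma.

\subsection{Forests, contexts and pieces}

Fix a finite alphabet $A$. A \emph{forest} is a finite sequence
$t_1+\cdots+t_j$ of trees, and a \emph{tree} $as$ consists of a root labeled
$a\in A$ above a forest $s$. The empty forest is $0$. A \emph{context} is a
forest with one special leaf $\hole$, the hole, which we do not count as a
node. Putting a forest $s$ or a context $q$ in the hole of a context $p$ gives
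the forest $ps$ or the context $pq$. In a decomposition $t=p_1\cdots p_ms$,
each node of $t$ belongs to exactly one factor.

For a forest or context $t$ and a set $Y$ of nodes, $t[Y]$ is obtained by
deleting the nodes of $t$ that are not in $Y$. The children of a deleted node
take its place, in their original order, and the hole is always kept. We call
$t[Y]$ a \emph{piece} of $t$ and write $t[Y]\piece t$. Deletion can be done
factor by factor:
\begin{equation}\label{eq:restrict}
  (pq)[Y]=p[Y]\,q[Y],\qquad (ps)[Y]=p[Y]\,s[Y].
\end{equation}

\begin{lem}\label{lem:split}
Let $X$ be a set of at least $2^m$ nodes of a forest $t$. Then
$t=p_1\cdots p_ms$, where each context $p_i$ contains a node of $X$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $t=pt'$ with $t'$
a smallest forest containing all of $X$. If $t'$ is a tree $at''$, then its
root is in $X$, and we put $p_1=p(a\hole)$. Otherwise $t'=t_1+t_2$ with both
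summands nonempty, and both meet $X$ by minimality. Let $t''$ be a summand
containing at least half of $X$, and let $p_1$ be $p(\hole+t_2)$ or
$p(t_1+\hole)$ accordingly. In each case $t=p_1t''$, the context $p_1$ meets
$X$, and $t''$ contains at least $2^{m-1}$ nodes of $X$. Apply the induction
hypothesis to $t''$.
\end{proof}

\subsection{Forest algebras}

Let $L$ be a set of forests. Forests $s,s'$ have the same \emph{type} if
$ps\in L\Leftrightarrow ps'\in L$ for all contexts $p$. Contexts $q,q'$ have
the same type if $qs$ and $q's$ do for all forests $s$. We write $\alpha(t)$
for the type of a forest or context $t$. Types are compatible with $+$ and
with substitution into holes. So the forest types form a monoid $H$ under $+$,
and the context types form a monoid $V$, with unit $\hole$, that acts on $H$.
The pair $(H,V)$ is the \emph{syntactic forest algebra} of $L$~\cite{BW}. It
is finite exactly when $L$ is regular.

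Throughout the paper $L$ is regular, as every first-order definable language
is, and
\[
  n=|V|.
\]
We fix an integer $\omega\ge1$ such that $v^\omega$ is idempotent for all
$v\in V$.

For $v,w\in V$, we write $w\piece v$ if there are contexts $q\piece p$ with
$\alpha(q)=w$ and $\alpha(p)=v$. (In~\cite{BS} these contexts may be over any
alphabet, and are evaluated by any morphism $\beta$ into $(H,V)$. The relation
is the same: replacing each letter $b$ by a context over $A$ of type
$\beta(b\hole)$ preserves both values and pieces.)

We use the pigeonhole principle in the following form. For any contexts
$p_1,\dots,p_n$,
\begin{equation}\label{eq:pigeon}
  \alpha(p_1\cdots p_i)=\alpha(p_1\cdots p_j)
  \qquad\text{for some }0\le i<j\le n.
\end{equation}

\begin{lem}\label{lem:pump}
Let $X$ be a set of at most $k$ nodes of a forest or context $t$. There is a
set $Y\supseteq X$ of fewer than $2^{(k+2)n}$ nodes with
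$\alpha(t[Y])=\alpha(t)$.
\end{lem}

\begin{proof}
Take a smallest $Y\supseteq X$ with $\alpha(t[Y])=\alpha(t)$, and suppose that
$|Y|\ge2^{(k+2)n}$. If $t$ is a context, view $t[Y]$ as a forest by treating
its hole as a leaf with a new label $*$. By Lemma~\ref{lem:split},
$t[Y]=p_1\cdots p_{(k+2)n}s$ with every $p_i$ meeting $Y$. Divide these
contexts into $k+2$ groups of $n$ consecutive ones. Some group contains
neither $*$ nor a node of $X$. By~\eqref{eq:pigeon}, we can delete one or more
contexts from this group without changing the type of its product.

If $t$ is a forest, this deletion preserves the type of $t[Y]$. If $t$ is a
context, it preserves the type of every forest obtained by substituting a
forest for $*$, and hence again the type of $t[Y]$. This contradicts the
choice of $Y$.
\end{proof}

\section{Logic}

We view a forest as a structure on its set of nodes, with equality, a unary
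predicate for each label, the ancestor order $<$, and the lexicographic order
$\lex$, which lists the nodes in left-to-right preorder. Deletion does not
change these relations on the remaining nodes. Thus $t[Y]$ is the substructure
of $t$ induced by $Y$.

A language is in $\Stwol$ if it is defined by a finite disjunction of
sentences $\exists\bar x\,\forall\bar y\,\gamma$ with $\gamma$ quantifier-free.
(On nonempty forests the disjuncts can be merged into one. Allowing several
makes the closure under union used in~\cite{BS} valid in the presence of the
empty forest.) A language is in $\Dtwol$ if it and its complement are in
$\Stwol$. The classes $\Sigma_2(<)$ and $\Dtwo$ are defined in the same way,
without $\lex$.

A set $X$ of nodes of a forest $t$ is a \emph{core} of $t$ if
\[
  t[Y]\in L\iff t\in L\qquad\text{for every set of nodes }Y\supseteq X.
\]
The set of all nodes is a core, a superset of a core is a core, and replacing
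$L$ by its complement does not change the cores. For example, if $L$ is the
set of all trees, then the root of a tree forms a core, and so do any two
roots of a forest with several trees.

\begin{lem}[after \cite{SAC}]\label{lem:cores}
The language $L$ is in $\Stwol$ if and only if, for some $k$, every forest in
$L$ has a core of at most $k$ nodes. Hence $L$ is in $\Dtwol$ if and only if,
for some $k$, every forest has a core of at most $k$ nodes.
\end{lem}

\begin{proof}
If $t\in L$ satisfies a disjunct $\exists\bar x\,\forall\bar y\,\gamma$ of a
definition of $L$, then witnesses for $\bar x$ form a core, because universal
formulas remain true in induced substructures.

Conversely, suppose that every forest in $L$ has a core of at most $k$ nodes,
where $k\ge1$. Put $\ell=2^{(k+2)n}$ and consider the sentence
\begin{equation}\label{eq:formula}
  \exists x_1\cdots x_k\ \forall y_1\cdots y_\ell\quad
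  t[\{x_1,\dots,x_k,y_1,\dots,y_\ell\}]\in L,
\end{equation}
where $t$ stands for the forest in which it is evaluated. The condition after
the quantifiers depends only on which atomic formulas the variables satisfy,
so it can be written as a quantifier-free formula.

A nonempty forest in $L$ satisfies~\eqref{eq:formula}: let $\bar x$ list a
nonempty core, with repetitions if necessary. Now suppose that $t$
satisfies~\eqref{eq:formula}, with $X$ the set of witnesses. Let $\bar y$ list
the set $Y\supseteq X$ given by Lemma~\ref{lem:pump}. Then $t[Y]\in L$, and
$t$ has the same type as $t[Y]$, so $t\in L$. Thus~\eqref{eq:formula} defines
$L\setminus\{0\}$. If $0\in L$, add the disjunct $\forall y\ y\ne y$.

For the second statement, apply the first to $L$ and to its complement.
\end{proof}

\section{Characterization of \texorpdfstring{$\Dtwol$}{Delta2(<,<lex)}}

We can now state the theorem.

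\begin{thm}[Boja\'nczyk and Segoufin \cite{BS}]\label{thm:main}
A regular forest language is in $\Dtwol$ if and only if, in its syntactic
forest algebra $(H,V)$,
\begin{equation}\label{eq:identity}
  v^\omega wv^\omega=v^\omega
  \qquad\text{for all }v,w\in V\text{ with }w\piece v.
\end{equation}
\end{thm}

As in~\cite{BS}, the condition can be checked by an algorithm.

\begin{cor}
Membership of a regular forest language in $\Dtwol$ is decidable.
\end{cor}

\begin{proof}
The syntactic algebra can be computed from an automaton. The pairs
$w\piece v$ are the pairs of context types generated, under the componentwise
operations of the algebra, by $(0,0)$, $(\hole,\hole)$, and the pairs
$(\alpha(a\hole),\alpha(a\hole))$ and $(\hole,\alpha(a\hole))$ for $a\in A$.
The last two correspond to keeping and to deleting a node. Compute these pairs
and test~\eqref{eq:identity} on each.
\end{proof}

By Lemma~\ref{lem:cores}, the theorem says that the identity is equivalent to
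a bound on the size of minimum cores. We begin with the easier implication.

\begin{lem}\label{lem:necessary}
If every forest has a core of at most $k$ nodes, then~\eqref{eq:identity}
holds.
\end{lem}

\begin{proof}
Let $q\piece p_0$ be contexts of types $w$ and $v$. Put $p=p_0^\omega$, so
that $q\piece p$ and $p$ has the idempotent type $v^\omega$. Take any context
$r$ and forest $s$. A core of $rp^{k+3}s$ with at most $k$ nodes misses one of
the $k+1$ inner copies of $p$. Deleting nodes turns this copy into $q$. Hence,
for some $i,j\ge1$,
\[
  rps\in L\iff rp^{k+3}s\in L\iff rp^iqp^js\in L\iff rpqps\in L.
\]
Since $r$ and $s$ are arbitrary, $p$ and $pqp$ have the same type.
\end{proof}

The converse is the following proposition. Together with
Lemmas~\ref{lem:cores} and~\ref{lem:necessary}, it proves
Theorem~\ref{thm:main}.

\begin{prop}\label{prop:small}
If~\eqref{eq:identity} holds, then there is a number $k$, depending only on
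$n$, such that every forest has a core of at most $k$ nodes.
\end{prop}

\section{Shrinking a core}

This section proves Proposition~\ref{prop:small}. The \emph{content} of a
context $q$ is the set of types of its pieces:
\[
  C(q)=\{\alpha(q'):q'\piece q\}\subseteq V.
\]
It plays the role of the alphabet of a word. It contains $\hole$ and
$\alpha(q)$, and~\eqref{eq:restrict} gives $C(pq)=C(p)C(q)$. The content of a
piece of $q$, and in particular of a factor of $q$, is a subset of $C(q)$.

We need three facts about contents. The first says that a few nodes are enough
to preserve the content of a context.

\begin{lem}\label{lem:witness}
Every context $q$ has a set $Z$ of at most $c=n4^n$ nodes such that
$C(q[Y])=C(q)$ for all $Y\supseteq Z$.
\end{lem}

The second finds many consecutive factors with the same content.

\begin{lem}\label{lem:uniform}
Let $m\ge2$, and let $X$ be a set of at least $2^{m^n}$ nodes of a forest $t$.
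Then $t=pq_1\cdots q_ms$, where every $q_i$ meets $X$, all the $q_i$ have the
same content, and this content is a submonoid of $V$.
\end{lem}

The third is the only place where the identity is used.

\begin{lem}\label{lem:absorb}
Assume~\eqref{eq:identity}. Let $W$ be a submonoid of $V$, and let each of
$r,r'$ be a product of $n$ contexts of content $W$. Then
$\alpha(r)\,w\,\alpha(r')$ is the same for all $w\in W$.
\end{lem}

We first derive the proposition, and then prove the lemmas.

\subsection{The exchange}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $m=2n+2nc+1$ and $k=2^{m^n}$. Let $X$ be a core of minimum cardinality in
a forest $t$, and suppose that $|X|>k$. Take the decomposition from
Lemma~\ref{lem:uniform}, with common content $W$, and group its factors as
\[
  t=p\ \underbrace{q_1\cdots q_n}_{r}\
       \underbrace{q_{n+1}\cdots q_{m-n}}_{q}\
       \underbrace{q_{m-n+1}\cdots q_m}_{r'}\ s.
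\]
Let $M$ be the set of nodes of $q$. Since $q$ has $2nc+1$ factors, each
meeting $X$, we have $|X\cap M|>2nc$. Apply Lemma~\ref{lem:witness} to each of
the $2n$ factors of $r$ and $r'$, and let $Z$ be the union of the resulting
sets. Then $|Z|\le2nc$, so the set
\[
  X'=(X\setminus M)\cup Z
\]
is smaller than $X$. We reach a contradiction by showing that $X'$ is a core.

Let $Y\supseteq X'$, and compare the forests
\begin{align*}
  t[Y]       &= p[Y]\ r[Y]\ q[Y]\ r'[Y]\ s[Y],\\
  t[Y\cup M] &= p[Y]\ r[Y]\ q\ r'[Y]\ s[Y].
\end{align*}
Since $Y\supseteq Z$, each of $r[Y]$ and $r'[Y]$ is still a product of $n$
contexts of content $W$. The types of $q[Y]$ and $q$ both lie in $C(q)=W$. By
Lemma~\ref{lem:absorb}, the two forests have the same type. As $Y\cup M$
contains the core $X$, we conclude that
\[
  t[Y]\in L\iff t[Y\cup M]\in L\iff t\in L.\qedhere
\]
\end{proof}

\subsection{Proofs of the three lemmas}

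\begin{proof}[Proof of Lemma~\ref{lem:witness}]
For each $w\in C(q)$, choose a piece of $q$ of type $w$. By
Lemma~\ref{lem:pump} with $k=0$, it can be chosen with fewer than $4^n$ nodes.
Let $Z$ be the union of the node sets of these at most $n$ pieces. If
$Y\supseteq Z$, then they are all pieces of $q[Y]$, so
$C(q)\subseteq C(q[Y])\subseteq C(q)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
By Lemma~\ref{lem:split}, $t=p_1\cdots p_{m^n}s'$ with every $p_i$ meeting
$X$. Cut the product $p_1\cdots p_{m^n}$ into $m$ blocks with equally many
factors. If some block has a strictly smaller content than the product, repeat
with that block in place of the product. Contents are nonempty subsets of $V$,
so this happens at most $n-1$ times, and there are always enough factors for
the next cut. We end with consecutive blocks $q_1,\dots,q_m$, each meeting $X$
and each having the same content $W$ as $q_1\cdots q_m$. Finally, $\hole\in W$
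and $WW=C(q_1q_2)\subseteq W$, so $W$ is a submonoid.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Write $r=r_1\cdots r_n$ with all factors of content $W$, and take $i<j$ as
in~\eqref{eq:pigeon}. Put
\[
  u_1=\alpha(r_1\cdots r_i),\qquad v=\alpha(r_{i+1}\cdots r_j),\qquad
  u_2=\alpha(r_{j+1}\cdots r_n),\qquad e=v^\omega.
\]
These are elements of $W$. From $u_1v=u_1$ we get $\alpha(r)=u_1eu_2$. The
context $r_{i+1}\cdots r_j$ has content $W$, so every $z\in W$ satisfies
$z\piece v$, and~\eqref{eq:identity} gives $eze=e$. In the same way,
$\alpha(r')=u_3fu_4$ with $u_3,f,u_4\in W$ and $fzf=f$ for all $z\in W$. Hence,
for every $z\in W$,
\begin{equation}\label{eq:absorb}
  ezf=ez(fef)=\bigl(e(zf)e\bigr)f=ef.
\end{equation}
Therefore $\alpha(r)\,w\,\alpha(r')=u_1e(u_2wu_3)fu_4=u_1efu_4$ for every
$w\in W$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{No lexicographic order}

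The second characterization in~\cite{BS} comes from the same cores and the
same sentence.

\begin{thm}[Boja\'nczyk and Segoufin \cite{BS}]
A regular forest language is in $\Dtwo$ if and only if its syntactic forest
algebra satisfies~\eqref{eq:identity} and $g+h=h+g$ for all $g,h\in H$.
\end{thm}

\begin{proof}
If $L$ is in $\Dtwo$, then~\eqref{eq:identity} holds by
Theorem~\ref{thm:main}. The forests $p(s+t)$ and $p(t+s)$ are isomorphic once
$\lex$ is forgotten, so $H$ is commutative.

Conversely, assume both conditions. By Proposition~\ref{prop:small}, the
construction in Lemma~\ref{lem:cores} applies to $L$ and to its complement.
Since $H$ is commutative, an induction on size shows that forests which are
isomorphic without $\lex$ have the same type. So the condition after the
quantifiers in~\eqref{eq:formula} depends only on the labels of the variables
and on the relations $=$ and $<$ between them. It can therefore be written
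without $\lex$.
\end{proof}

\section{Discussion}

The proof is effective. For a language that satisfies the identity,
\eqref{eq:formula} is an explicit definition of its nonempty forests, with
$k=2^{2^{O(n^2)}}$ existential and $2^{(k+2)n}$ universal variables. We have
not tried to optimize these numbers.

Boja\'nczyk and Segoufin~\cite{BS} conjectured that $\Stwol$ is characterized
by one direction of the identity: membership is preserved when $v^\omega$ is
replaced by $v^\omega wv^\omega$, for $w\piece v$. By Lemma~\ref{lem:cores},
this asks whether the one-sided condition bounds the minimum cores of the
forests in the language. Our argument does not answer that question, because
the computation~\eqref{eq:absorb} uses the identity once in each direction.

\end{document}
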